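\title{Tropical Secants in Adapted Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tropical convex hulls of $k$ points on a tropical variety sweep out a polyhedral set. Its dimension is a lower bound for that of the classical $k$th secant variety. Draisma asked whether linear coordinates can always be chosen so that this bound is attained. We prove that they can, in characteristic zero. For an irreducible variety, one basis works for all $k$. We also show that the monomial coordinates of a toric variety do not suffice. They may detect only about three quarters of the secant dimension, but they always detect the fraction $1-1/e$.
\end{abstract}

\begin{keywords}
Regular partition, secant variety, Terracini's lemma, toric variety, tropical convexity.
\end{keywords}

\section{Introduction}
\label{sec1}

Let $V$ be an $n$-dimensional vector space over an algebraically closed field $K$ of characteristic zero. A {\em cone} is a nonempty closed subvariety $X \subset V$ that is stable under scalar multiplication. The {\em join} of the cones $X_1,\ldots,X_k$ is the Zariski closure
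$$ X_1 + \cdots + X_k \,\,=\,\, \overline{\{\, x_1 + \cdots + x_k \,:\, x_i \in X_i \,\}}. $$
If all $X_i$ are equal to $X$ then this is the $k$th {\em secant variety} $kX$. All dimensions in this paper are those of cones, so they exceed the projective dimensions by one.

A choice of linear coordinates on $V$ turns $X$ into a tropical variety ${\rm Trop}(X)$. Writing $\oplus$ for the coordinatewise maximum, the $k$th {\em tropical secant} is
$$ k\,{\rm Trop}(X) \,\,=\,\, \{\, y_1 \oplus \cdots \oplus y_k \,:\, y_i \in {\rm Trop}(X) \,\}. $$
This is the union of all tropical polytopes spanned by $k$ points of ${\rm Trop}(X)$. Such sets were introduced by Develin \cite{Dev}. Draisma \cite{Dra} used them to study secant dimensions, by way of the inequality
\begin{equation}
\label{eq:bound}
\dim k\,{\rm Trop}(X) \,\,\leq\,\, \dim kX.
\end{equation}
In the usual monomial coordinates, equality holds for all Veronese surfaces \cite{Dra}, for further homogeneous varieties of small dimension \cite{BD}, and for three notions of rank of symmetric matrices \cite{CC}. The right hand side of \eqref{eq:bound} does not depend on the coordinates, but the left hand side does. This leads to the following question, which was raised in \cite{Dra}.

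\begin{problem}[Draisma] \label{prob:draisma}
Given a cone $X \subset V$ and a positive integer $k$, is there a linear embedding of $V$ into some $K^N$ for which equality holds in \eqref{eq:bound}?
\end{problem}

This paper gives an affirmative answer, and it measures how much is lost when the coordinates are not changed. In Section \ref{sec2} we recall why \eqref{eq:bound} holds, and we see that general coordinates are the worst possible choice.

Section \ref{sec3} contains our main result. Theorem \ref{thm:main} states that a basis of $V$ is enough, and that one basis serves all $k$ when $X$ is irreducible. The proof is short. We assemble the basis from tangent vectors at general points, so that each point dominates its own block of coordinates. Linear changes of coordinates have been used before to improve tropicalizations, for instance for plane curves by Cueto and Markwig \cite{CM}.

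The last two sections concern toric varieties in their monomial coordinates. Section \ref{sec4} shows that \eqref{eq:bound} can be strict, already for a surface, and that the ratio of its two sides can be as small as $3/4+o(1)$. In Section \ref{sec5} we prove that this ratio always exceeds $1-1/e$. We do not determine the optimal constant. Nor do we decide whether monomial coordinates suffice for all Segre-Veronese varieties.

\section{Tropical Secants}
\label{sec2}

Fix a non-archimedean absolute value on $K$, which may be trivial. Let $L$ be a complete and algebraically closed extension of $K$ whose absolute value takes all values in $\mathbb{R}_{\geq 0}$. For $x \in L^n$ we write $\|x\| = \max_j |x_j|$. The tropicalization of a closed subvariety $X \subset K^n$ is
$$ {\rm Trop}(X) \,\,=\,\, \{\, (\log|x_1|,\ldots,\log|x_n|) \,:\, x \in X(L) \,\} \,\,\subset\,\, (\mathbb{R} \cup \{-\infty\})^n. $$
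The minimum convention of \cite{Dra, MS} is obtained by changing all signs.

We stratify $(\mathbb{R} \cup \{-\infty\})^n$ according to which coordinates are finite. In each stratum, ${\rm Trop}(X)$ is a finite union of polyhedra. By the Bieri-Groves Theorem \cite{BG}, \cite[\S 3.2--3.3]{MS}, the largest dimension of these polyhedra equals $\dim X$. The operation $\oplus$ is piecewise linear, so tropical secants are also finite unions of polyhedra. Their dimension is defined in the same way. It cannot increase when coordinates are deleted.

The inequality \eqref{eq:bound} comes from the following inclusion, due to Draisma \cite{Dra}.

\begin{proposition} \label{prop:inclusion}
Any cones $X_1,\ldots,X_k$ in $K^n$ satisfy
$$ {\rm Trop}(X_1) \oplus \cdots \oplus {\rm Trop}(X_k) \,\,\subset\,\, {\rm Trop}(X_1 + \cdots + X_k). $$
\end{proposition}

\begin{proof}
By induction, we may take $k=2$. Let $x \in X_1(L)$ and $x' \in X_2(L)$, and consider scalars $c \in L$ with $|c|=1$. For each $j$, the equation $|x_j + c x'_j| = \max(|x_j|,|x'_j|)$ fails for at most one residue class of $c$. The residue field of $L$ is infinite, so some $c$ works for all $j$. The point $x + cx'$ lies in the join.
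\end{proof}

One might hope to solve Problem \ref{prob:draisma} by choosing coordinates at random. The next example shows that this fails. It is a simple case of the description of generic tropical varieties by R\"omer and Schmitz \cite{RS}.

\begin{example} \label{ex:generic} \rm
Give $K$ the trivial absolute value, and let $X$ be a cone of dimension $m \geq 1$. In general coordinates, no nonzero point of $X$ has $m$ vanishing coordinates, and this remains true over any extension of $K$. If $x \in X(L)$ and $\|x\|=1$ then the reduction of $x$ is a nonzero point of $X$ over the residue field. Hence the largest coordinate of any point in ${\rm Trop}(X)$ occurs at least $n-m+1$ times. The vectors with this property form a set of dimension $m$ that is closed under $\oplus$. Therefore $\dim k\,{\rm Trop}(X) = m$ for every $k$.
\end{example}

\section{Adapted Coordinates}
\label{sec3}

Fix irreducible cones $X_1,\ldots,X_s$ in $V$. We set $d_0=0$ and $d_i = \dim (X_1+\cdots+X_i)$. Given smooth points $p_i \in X_i$, let $T_i \subset V$ be the tangent space of $X_i$ at $p_i$. This linear subspace contains $p_i$, because $X_i$ is a cone. We abbreviate $U_i = T_1 + \cdots + T_i$, with $U_0 = 0$.

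Terracini's Lemma \cite{Ter} says that $\dim U_i = d_i$ when the points are general. This is generic smoothness, applied to the addition map $X_1 \times \cdots \times X_i \to V$. It is here that we need characteristic zero.

We call a basis $B$ of $V$ {\em adapted} to $(X_1,\ldots,X_s)$ if there are smooth points $p_i \in X_i$ and disjoint subsets $B_1,\ldots,B_s$ of $B$ such that
\begin{equation}
\label{eq:adapted}
B_i \subset T_i, \qquad |B_i| = d_i - d_{i-1}, \qquad \hbox{and} \quad p_i \in B_i \,\,\hbox{ whenever } B_i \neq \emptyset.
\end{equation}

\begin{lemma} \label{lem:exists}
Adapted bases exist.
\end{lemma}

\begin{proof}
The variety $X_1 \times \cdots \times X_s$ is irreducible. By Terracini's Lemma, it has a dense open subset $\Omega$ on which all $p_i$ are smooth and $\dim U_i = d_i$ for all $i$. Suppose that $d_i > d_{i-1}$. At any point of $\Omega$ we have $T_i \not\subset U_{i-1}$, and hence $X_i \not\subset U_{i-1}$. By moving $p_i$ alone, we reach a point of $\Omega$ where $p_i \notin U_{i-1}$. This is an open condition on $\Omega$. Hence some point of $\Omega$ satisfies it for all $i$ with $d_i > d_{i-1}$.

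For each such $i$, extend $\{p_i\}$ to a subset $B_i$ of $T_i$ that maps bijectively onto a basis of $U_i/U_{i-1}$. For all other $i$, let $B_i = \emptyset$. The union of these sets is a basis of $U_s$, and we extend it to a basis of $V$.
\end{proof}

We also need the non-archimedean implicit function theorem, in the following form.

\begin{lemma} \label{lem:lift}
Let $p$ be a smooth point of a closed subvariety $X \subset K^n$, with tangent space $T$. There is a constant $C \geq 1$ such that, for each $v \in T \otimes_K L$ with $\|v\| < 1/C$, some point $x \in X(L)$ satisfies $\|x - p - v\| \leq C \|v\|^2$.
\end{lemma}

\begin{proof}
A linear change of coordinates alters the norm by a bounded factor. So we may assume $p=0$ and $T = K^m \times \{0\}$. Write points as $(u,w) \in L^m \times L^{n-m}$. Near the origin, $X$ is defined by $n-m$ equations $w_j = q_j(u,w)$, where the polynomials $q_j$ have no terms of degree less than two. Thus there is a polynomial $g$ with $g(0)=1$ such that every solution with $g(u,w) \neq 0$ lies in $X$. Let $C \geq 1$ bound the absolute values of all coefficients of $g$ and the $q_j$.

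Fix $v = (u,0)$ with $\delta = \|u\| < 1/C$. The ball $\{ \|w\| \leq C\delta^2 \}$ has radius at most $\delta$. The map $w \mapsto q(u,w)$ sends this ball into itself, with Lipschitz constant at most $C\delta < 1$. Since $L$ is complete, there is a fixed point $w$. It satisfies $|g(u,w)-1| \leq C \delta < 1$, so $x = (u,w)$ lies in $X(L)$.
\end{proof}

\begin{proposition} \label{prop:joins}
In the coordinates given by an adapted basis, we have
$$ \dim \bigl( {\rm Trop}(X_1) \oplus \cdots \oplus {\rm Trop}(X_k) \bigr) \,=\, d_k \qquad \hbox{for} \,\,\, k = 1,\ldots,s. $$
\end{proposition}

\begin{proof}
Proposition \ref{prop:inclusion} gives the upper bound. For the lower bound, we show that the projection onto the $d_k$ coordinates indexed by $B_1 \cup \cdots \cup B_k$ contains an open subset of $\mathbb{R}^{d_k}$.

Let $C$ be a constant as in Lemma \ref{lem:lift} that works for all the points $p_i \in X_i$. Fix a real number $\theta > 1 + \log C$. Consider the nonempty open set of all $y \in \mathbb{R}^{d_k}$ such that, for each nonempty block $B_i$ with $i \leq k$,
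\begin{equation}
\label{eq:box}
0 < y_{p_i} < 1 \qquad \hbox{and} \qquad -3\theta \,<\, y_b - y_{p_i} \,<\, -2\theta \quad \hbox{for all} \,\,\, b \in B_i \backslash \{p_i\}.
\end{equation}
Fix such a vector $y$. All of its coordinates exceed $-3\theta$.

For a nonempty block $B_i$, choose scalars $\lambda_i, c_b \in L$ with $\log|\lambda_i| = y_{p_i}$ and $\log|c_b| = y_b - y_{p_i}$. By \eqref{eq:adapted}, the vector $v_i = \sum_{b \in B_i \backslash \{p_i\}} c_b\, b$ lies in $T_i \otimes L$. Its norm is less than $e^{-2\theta} < 1/C$. Since $X_i$ is a cone, Lemma \ref{lem:lift} yields a point
$$ x^{(i)} \,=\, \lambda_i \, (p_i + v_i + z_i) \,\in\, X_i(L) \qquad \hbox{with} \quad \|z_i\| \leq C e^{-4\theta}. $$
The error term satisfies $\|\lambda_i z_i\| \leq C e^{1-4\theta} < e^{-3\theta}$. The main term $\lambda_i(p_i+v_i)$ is supported on $B_i$, and its $b$th coordinate has absolute value $e^{y_b} > e^{-3\theta}$ for each $b \in B_i$. By the ultrametric inequality,
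$$ \log|x^{(i)}_b| \,=\, y_b \quad \hbox{for} \,\, b \in B_i \qquad \hbox{and} \qquad \log|x^{(i)}_b| \,<\, -3\theta \quad \hbox{for} \,\, b \notin B_i . $$
For an empty block we take $x^{(i)} = 0$. We conclude that $\max_i \log|x^{(i)}_b| = y_b$ for all $b \in B_1 \cup \cdots \cup B_k$. Hence $y$ lies in the projection.
\end{proof}

We can now answer Problem \ref{prob:draisma}.

\begin{theorem} \label{thm:main}
Let $X \subset V$ be a cone.
\begin{enumerate}
\item[(a)] For each $k$ there is a basis of $V$ in which $\dim k\,{\rm Trop}(X) = \dim kX$.
\item[(b)] If $X$ is irreducible then one basis has this property for all $k$.
\item[(c)] In general, one linear embedding $V \to K^N$ has this property for all $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The variety $kX$ is the union of the joins $X_1 + \cdots + X_k$, where the $X_i$ run over the irreducible components of $X$. Choose a join of largest dimension, and a basis adapted to it. Since ${\rm Trop}(X_i) \subset {\rm Trop}(X)$, part (a) follows from Proposition \ref{prop:joins} and \eqref{eq:bound}.

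For $k \geq n$, the variety $kX$ is the linear span of $X$. The sets $k\,{\rm Trop}(X)$ increase with $k$. Hence equality in \eqref{eq:bound} for $k \leq n$ implies equality for all $k$. For (b) we can therefore take a basis adapted to $n$ copies of $X$.

For (c), we concatenate the coordinates from (a) for $k=1,\ldots,n$. Deleting coordinates commutes with ${\rm Trop}$ and with $\oplus$. So the $k$th tropical secant in this embedding projects onto a set of dimension $\dim kX$.
\end{proof}

In particular, the generic rank with respect to an irreducible cone that spans $V$ is the smallest $k$ for which $k\,{\rm Trop}(X)$ is full-dimensional in adapted coordinates.

\section{Toric Varieties}
\label{sec4}

Toric varieties come with preferred coordinates, and it is natural to ask whether these need to be changed at all. Let $A \subset \mathbb{Z}^d$ be a finite set that lies on an affine hyperplane not containing the origin. The {\em toric cone} $X_A \subset K^A$ is the closure of the image of the monomial map $t \mapsto (t^a)_{a \in A}$ on $(K^*)^d$. The {\em rank} of a subset of $A$ is the dimension of its linear span.

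A partition $A = A_1 \cup \cdots \cup A_k$, with empty parts allowed, is {\em regular} if there are real linear forms $g_1,\ldots,g_k$ such that
\begin{equation}
\label{eq:regular}
g_i(a) > g_j(a) \qquad \hbox{for all} \,\,\, a \in A_i \,\,\, \hbox{and all} \,\,\, j \neq i.
\end{equation}
The set $k\,{\rm Trop}(X_A)$ lies between the image of the map $(g_1,\ldots,g_k) \mapsto (\max_i g_i(a))_{a \in A}$ and the closure of that image. On the region \eqref{eq:regular} this map is linear, of rank $\sum_i {\rm rank}(A_i)$. This gives the formula of Develin \cite{Dev} and Draisma \cite{Dra}:
\begin{equation}
\label{eq:tau}
\dim k\,{\rm Trop}(X_A) \,\,=\,\, \tau_k(A) \,\,:=\,\, \max \, \sum_{i=1}^k {\rm rank}(A_i),
\end{equation}
where the maximum is over all regular partitions.

\begin{example} \label{ex:surface} \rm
Consider the toric surface given by the monomials $(1,x,y,x^3,x^2y,y^3)$. The six exponents lie on the boundary of a triangle, in the cyclic order
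$$ (0,0),\,\, (1,0),\,\, (3,0),\,\, (2,1),\,\, (0,3),\,\, (0,1). $$
A regular partition with $k=2$ is cut out by a line, so its parts are intervals in this cyclic order. If both parts have three points then one of them is a side of the triangle. Hence $\tau_2(A) = 5$.

On the other hand, the tangent spaces of the cone at the parameter values $(1,0)$ and $(0,1)$ are spanned by the rows of
$$ \begin{pmatrix} 1&1&0&1&0&0 \\ 0&1&0&3&0&0 \\ 0&0&1&0&1&0 \end{pmatrix}
\qquad \hbox{and} \qquad
\begin{pmatrix} 1&0&1&0&0&1 \\ 0&1&0&0&0&0 \\ 0&0&1&0&0&3 \end{pmatrix}. $$
These six vectors are linearly independent, so $\dim 2X_A = 6$. They form an adapted basis, in which the tropical secant has dimension $6$ as well.
\end{example}

To obtain larger gaps, we compare both sides of \eqref{eq:bound} with a matroid invariant. Let $\rho_k(A)$ be the largest cardinality of a union of $k$ linearly independent subsets of $A$.

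\begin{lemma} \label{lem:union}
We have $\dim kX_A \leq \rho_k(A)$. Equality holds if distinct subsets of $A$ have distinct sums.
\end{lemma}

\begin{proof}
By Terracini's Lemma, $\dim kX_A$ is the generic rank of the matrix with entry $a_l\, t_i^{\,a}$ in row $(i,l)$ and column $a$. Here $t_1,\ldots,t_k \in (K^*)^d$ and $1 \leq l \leq d$. Consider a square submatrix with column set $S$, and let $R_i$ be the set of indices $l$ for which it uses the row $(i,l)$. By Laplace expansion, its determinant is
\begin{equation}
\label{eq:laplace}
\sum \, \pm \prod_{i=1}^k \, \det (a_l)_{l \in R_i,\, a \in S_i} \cdot t_i^{\,\sum_{a \in S_i} a},
\end{equation}
where the sum is over all partitions $S = S_1 \cup \cdots \cup S_k$ with $|S_i| = |R_i|$. A term can be nonzero only if each $S_i$ is independent. This proves the inequality.

Conversely, take disjoint independent sets $S_i$ with $\sum_i |S_i| = \rho_k(A)$. Choose the sets $R_i$ so that the corresponding term is nonzero. Under the hypothesis on sums, distinct terms of \eqref{eq:laplace} involve distinct monomials. Hence that term is not cancelled.
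\end{proof}

The conditions \eqref{eq:regular} are unchanged when each vector $a$ is multiplied by its own positive scalar. So are the ranks in \eqref{eq:tau}. The subset sums, however, do change. We can thus remove the secant defect of a variety while keeping its tropical defect.

\begin{theorem} \label{thm:gap}
For each $k \geq 1$ there is a toric cone $X_A$ of dimension $4k-1$ such that
$$ \dim k X_A \,=\, 4k^2 - k \qquad \hbox{and} \qquad \dim k\,{\rm Trop}(X_A) \,\leq\, 3k^2. $$
\end{theorem}

\begin{proof}
Set $m = 2k$ and let $e_1,\ldots,e_m,f_1,\ldots,f_m$ be the standard basis of $\mathbb{Z}^{2m}$. The configuration $A^0 = \{e_i + f_j\}$ has rank $2m-1$. Its toric cone consists of the $m \times m$-matrices of rank at most one. By \eqref{eq:bound} and \eqref{eq:tau}, we have $\tau_k(A^0) \leq k(2m-k) = 3k^2$.

The $m^2$ rational functions $1/(\alpha_i+\beta_j)$ have distinct poles, so they are linearly independent over $\mathbb{Q}$. Hence we can substitute positive integers for the $\alpha_i$ and $\beta_j$ so that distinct sets of pairs $(i,j)$ give distinct sums of these fractions. Let $M$ be a common multiple of the integers $\alpha_i+\beta_j$, and define
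$$ A \,\,=\,\, \biggl\{\, \frac{M}{\alpha_i+\beta_j}\,(e_i+f_j) \,\,:\,\, 1 \leq i,j \leq m \,\biggr\}. $$
This set of lattice points lies on the hyperplane where the linear form with coefficients $(\alpha,\beta)$ equals $M$. It is a positive rescaling of $A^0$, so $\tau_k(A) = \tau_k(A^0) \leq 3k^2$.

Adding up all coordinates shows that distinct subsets of $A$ have distinct sums. By Lemma \ref{lem:union}, $\dim kX_A = \rho_k(A)$. The independent subsets of $A$ are the forests in the complete bipartite graph $K_{m,m}$. For $l = 0,\ldots,k-1$, the edges $(i,j)$ with $j-i \equiv 2l$ or $2l+1$ modulo $m$ form a Hamiltonian cycle. These $k$ cycles have no edge in common, and each contains a spanning tree. Therefore $\rho_k(A) = k(2m-1) = 4k^2-k$.
\end{proof}

\section{Cutting Off Simplices}
\label{sec5}

In contrast to Example \ref{ex:generic}, monomial coordinates can lose only a constant factor. We shall build a regular partition by removing one simplex at a time. Cutting off simplices is a familiar device for proving non-defectivity; see \cite{BD, Dra, LMR}. The next lemma says that a simplex of full dimension can always be cut off without taking any other point along.

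\begin{lemma} \label{lem:cut}
For each nonempty subset $R \subset A$ there is a linear form $f$, with no zero in $R$, such that $\{a \in R : f(a) > 0\}$ is a basis for the span of $R$.
\end{lemma}

\begin{proof}
We use induction on the rank. If the rank is one then $R$ is a single point. Otherwise, let $h$ be a linear form that is nonnegative on $R$ and defines a facet of its convex hull. The set $R_0 = \{a \in R: h(a)=0\}$ has rank one less than $R$. Let $f_0$ be a linear form that satisfies the lemma for $R_0$. This is an open condition on $f_0$.

No two vectors in $A$ are proportional. After perturbing $f_0$, we may therefore assume that the ratios $f_0(a)/h(a)$ are distinct for $a \in R \backslash R_0$. Choose a number $\mu$ below the largest ratio and above all the others. The form $f = f_0 - \mu h$ agrees with $f_0$ on $R_0$. It is positive at one point of $R \backslash R_0$ and negative at the others.
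\end{proof}

The estimate in the following proof is the standard analysis of the greedy algorithm for maximum coverage, as in Nemhauser, Wolsey and Fisher \cite{NWF}.

\begin{theorem} \label{thm:greedy}
Every toric cone satisfies, in its monomial coordinates,
$$ \dim k\,{\rm Trop}(X_A) \,\,\geq\,\, \Bigl( 1 - \bigl(1-\tfrac{1}{k}\bigr)^k \Bigr) \cdot \dim kX_A. $$
\end{theorem}

\begin{proof}
Let $R_1 = A$. For $i=1,\ldots,k$, apply Lemma \ref{lem:cut} to $R_i$. This gives a linear form $f_i$ and a basis $S_i \subset R_i$, and we set $R_{i+1} = R_i \backslash S_i$. If $R_i$ is empty then we take $f_i = 0$ and $S_i = \emptyset$.

We claim that $S_1 \cup \cdots \cup S_{k-1} \cup R_k$ is a regular partition. Put $g_k = 0$ and $g_i = M^{k-i} f_i$ for $i<k$, where $M$ is large. At a point of $S_i$ with $i<k$, the forms $g_1,\ldots,g_{i-1}$ are negative, while $g_i$ is positive and exceeds all later forms. At a point of $R_k$, all forms other than $g_k$ are negative. This proves the claim. Writing $u_i = |S_1| + \cdots + |S_i|$, and noting that ${\rm rank}(R_k) = |S_k|$, we find $\tau_k(A) \geq u_k$.

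Now fix $k$ independent sets whose union has $\rho = \rho_k(A)$ elements. At least $\rho - u_{i-1}$ of these elements lie in $R_i$. Hence $|S_i| = {\rm rank}(R_i) \geq (\rho - u_{i-1})/k$. Equivalently,
$$ \rho - u_i \,\,\leq\,\, (1-1/k)\,(\rho - u_{i-1}). $$
Starting from $u_0=0$, this gives $u_k \geq (1-(1-1/k)^k)\,\rho$. The result follows from Lemma \ref{lem:union}.
\end{proof}

Theorems \ref{thm:gap} and \ref{thm:greedy} place the worst case for monomial coordinates between $1-1/e$ and $3/4$.

\begin{problem}
Does every toric cone satisfy $\,\dim k\,{\rm Trop}(X_A) \geq \frac{3}{4} \dim kX_A\,$ for all $k$?
\end{problem}

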